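\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\begin{document}

\title{Diameter Perfect Lee Codes of Even Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horak and AlBdaiwi found all $q$ for which there is a linear diameter-$4$ perfect Lee code of length $n$ over $\Z_q$. We solve this problem for every even distance $d\ge4$, all $n\ge3$ and all $q\ge d$. The main step is to prove that there is no linear diameter perfect Lee code in $\Z^n$ with $n\ge3$ and even $d\ge8$, which settles the linear case of Etzion's conjecture for these distances. We also treat codes that need be neither linear nor periodic. Such codes exist for at most finitely many pairs $(n,d)$ with $n\ge3$ and even $d\ge12$, so the conjecture holds in every dimension for all sufficiently large even $d$.
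\end{abstract}

\section{Introduction}

\noindent A perfect error-correcting code has odd minimum distance. Diameter perfect codes, due to Ahlswede, Aydinian and Khachatrian \cite{AAK} and brought to the Lee metric by Etzion \cite{E}, allow the distance to be even. This paper is about the existence of such Lee codes.

We begin with notation. Elements of $\Z^n$ are called words. The weight of a word is $|v|=\sum|v_i|$, and the Lee distance of $u$ and $v$ is $|u-v|$. A double-sphere $DS_{n,r}(u,v)$, where $|u-v|=1$, consists of the words within distance $r$ of $u$ or of $v$. It is an anticode of diameter $2r+1$ of maximum size. For even distance the definition given in \cite{HA} reads as follows.

\begin{definition}
Let $d=2k$. A set $C\subset\Z^n$ is a $DPL(n,d)$ code if distinct words of $C$ have distance at least $d$, and $\Z^n$ has a tiling by double-spheres $DS_{n,k-1}$ each of which contains exactly one word of $C$. The code is linear if it is a subgroup.
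\end{definition}

\noindent Finite alphabets are considered only for $q\ge d$, when the double-sphere embeds in $\Z_q^n$. A $DPL(n,d,q)$ code is then a subset of $\Z_q^n$ whose preimage in $\Z^n$ is a $DPL(n,d)$ code.

Horak and AlBdaiwi \cite{HA} determined the pairs $(n,q)$ admitting a linear $DPL(n,4,q)$ code. Our first main result, Theorem \ref{linear}, says that there is no linear $DPL(n,d)$ code with $n\ge3$ and even $d\ge8$. Combined with the work of Zhang and Ge \cite{ZG} on $d=6$, it extends the theorem of \cite{HA} to all even $d$, see Theorem \ref{alph}. There we also remove the linearity assumption for $d=4$.

The other results concern arbitrary codes with $n\ge3$. A $DPL(n,2k)$ code must satisfy $2n\ge k^2$ if $k\ge4$ (Theorem \ref{square}), and $2n\equiv0$ or $1\pmod k$ if $k\ge5$ (Theorem \ref{residue}). Our second main result, Theorem \ref{finite}, says that at most finitely many pairs $(n,k)$ with $k\ge6$ occur. We do not obtain a complete classification of non-linear parameters. The distances $6$, $8$, $10$ remain open, as does a finite set of further pairs which we have not made explicit.

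Earlier work is reviewed in Section II. Section III describes the local structure of a code. Linear codes are classified in Section IV, and non-linear codes are the subject of Section V.

\section{Etzion's conjecture and related results}

\noindent Golomb and Welch \cite{GW} conjectured that Lee spheres of radius $r\ge2$ do not tile $\Z^n$ for $n\ge3$. Such a tiling is the same thing as a diameter perfect code of odd distance $2r+1$. The following extension was asked as a question in \cite{E} and formulated as a conjecture in \cite{HA}.

\begin{conjecture}
If $n\ge3$ and $d>4$, then a $DPL(n,d)$ code exists only for $(n,d)=(3,6)$.
\end{conjecture}

\noindent The exception comes from Minkowski's lattice packing of octahedra, see \cite{E}. Zhang and Ge \cite{ZG} found a second exception, $(11,6)$, and proved that for $n\ge3$ a linear $DPL(n,6)$ code exists if and only if $n\in\{3,11\}$. We know of no earlier result that excludes an even distance $d\ge8$ in all dimensions, even for linear codes.

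Much more is known for odd $d$. Large radii were excluded by Post, Lepist\"o, and Horak and Kim, see \cite{HK}, and linear codes of radius two by Leung and Zhou \cite{LZ}. In two recent preprints Chen, Huang and Luo give proofs of the Golomb--Welch conjecture, first for lattices \cite{CHL1} and then in general \cite{CHL2}. Their theorems do not cover double-spheres, and we do not use them. We do borrow several of their tools and prove the versions we need. These are the averaging over an invariant mean, the partition of the directions at a hole, the shell identities, the subword estimate in Lemma \ref{pairs} with its use in a second moment, and the relations (\ref{eta}) and (\ref{mu}) for lattices. The reduction to two residues in Theorem \ref{residue} follows their plan. The two residues that survive are exactly those of the codes $DPL(3,6)$ and $DPL(11,6)$, and most of our work goes into them.

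\section{Local structure of a code}

\noindent From now on $d=2k$ and $N=2n$. The $N$ words $\pm e_i$ are called \emph{directions}. We view a word $v$ as a multiset of directions with no opposite pair, and write $v_a$ for the multiplicity of $a$. We write $u\preceq v$ if $u_a\le v_a$ for all $a$, and $u\oplus v$ for a sum with $|u+v|=|u|+|v|$. Let $s(v)$ be the number of distinct directions in $v$, and put $\delta(v)=|v|-s(v)$.

Let $\sigma_j$ be the number of words of weight $j$. Let $B_j$ be the set of words of weight $j,j-2,j-4,\dots$, and $b_j=|B_j|=\sigma_j+b_{j-2}$. Differentiating $\sum\sigma_jt^j=((1+t)/(1-t))^n$ gives, for $j\ge1$,
\begin{equation}\label{rec}
j\sigma_j=Nb_{j-1},\qquad b_{j-1}\le \tfrac jN b_j,\qquad (j+1)\sigma_{j+1}=N\sigma_j+(j-1)\sigma_{j-1}.
\end{equation}
There are $2^s\binom ns\binom{j-1}{s-1}$ words of weight $j$ with $s$ directions. Hence, for any function $f$,
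\begin{equation}\label{shell}
\sum_{|v|=j}\delta(v)f(s(v))=(j-1)\sum_{|v|=j-1}f(s(v)).
\end{equation}
Let $T_j$ count the pairs $(v,a)$, and $\Phi_j$ the triples $(v,a,a')$, where $|v|=j$, the words $a,a'$ are directions, and the sum has no cancellation. Then $T_j=\sum_{|v|=j}(N-s(v))=\sum_{|v|=j+1}s(v)$ and $\Phi_j=\sum_{|v|=j+1}s(v)(N-s(v))$. By (\ref{shell}),
\begin{equation}\label{TPhi}
T_j=(j+1)\sigma_{j+1}-j\sigma_j,\qquad
\Phi_j=(j+1)(j+2)\sigma_{j+2}-(j+1)(2j+1)\sigma_{j+1}+j^2\sigma_j.
\end{equation}

\begin{lemma}\label{normal}
If a $DPL(n,2k)$ code exists, then there is one, $C$, such that $0\in C$, all codewords have even weight, and the sets $c+B_{k-1}$, $c\in C$, partition the words of weight $\equiv k-1\pmod2$. Every periodic code containing $0$, in particular every linear code, has these properties.
\end{lemma}

\begin{proof}
The set $DS_{n,k-1}(0,e_i)$ is the disjoint union of $B_{k-1}$ and $B_{k-1}+e_i$, so a code has density $1/(2b_{k-1})$. For each $i$, the translates of this set by codewords are disjoint, and thus miss only a set of density zero. If the code is periodic, they miss nothing. In general there are arbitrarily large cubes in which they miss nothing for all $i$, and we pass to a pointwise limit of translates of the code. Now $S=C+B_{k-1}$ is the complement of $S+e_i$ for every $i$. So $S$ is a parity class, and it remains to translate a codeword to $0$.
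\end{proof}

We fix such a code $C$. Let $\M$ be a translation-invariant mean on the bounded functions on $\Z^n$, scaled so that the indicator of $C$ has mean $1$. It allows us to speak of the surroundings of a random codeword. If $C$ is linear, then on $C$-periodic functions $\M$ is summation over $\Z^n/C$.

A word $z$ with $|z|\equiv k\pmod 2$ is a \emph{hole} if $z\notin C+B_{k-2}$. Every word at distance $k$ from a codeword is a hole. For a hole put
\[
F(z)=\{z-c:\ c\in C,\ |z-c|=k\},\qquad Z(z)=\sum_{x\in F(z)}\delta(x).
\]
Each $z-a$ is within distance $k-1$ of exactly one codeword. So each direction $a$ occurs in exactly one word of $F(z)$, and
\begin{equation}\label{cong}
k|F(z)|=N+Z(z).
\end{equation}
Functions on holes are extended by zero. The indicator of the holes has mean $H=b_{k-1}-b_{k-2}$. Also $\M\sum_{x\in F(z)}f(x)=\sum_{|x|=k}f(x)$, so that $\M Z=(k-1)\sigma_{k-1}=Nb_{k-2}$.

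Next let $y=c+u$ with $c\in C$ and $|u|=k-1$. The \emph{plane} at $y$ is the following incidence structure. Its \emph{points} are the $M=N-s(u)$ directions $a$ such that $-a$ does not occur in $u$. A point is \emph{free} if it does not occur in $u$; the free points come in opposite pairs. The \emph{lines} are the words $X=c'-y$ of weight $k+1$ with $c'\in C$. Since $|u+X|\ge2k$, a line consists of points.

If $a,a'$ are points and $a'\ne-a$, then $y+a+a'$ is within distance $k-1$ of exactly one codeword, which is not $c$. So $a+a'\preceq X$ for exactly one line $X$. Thus two distinct non-opposite points lie on exactly one line, and each point $a$ is \emph{heavy}, meaning $X_a\ge2$, on exactly one line. If $R_a$ is the number of lines through $a$, then for all real $t_a$
\begin{equation}\label{gram}
\sum_X\Big(\sum_{a\in X}t_a\Big)^2=\Big(\sum_at_a\Big)^2+\sum_a(R_a-1)t_a^2-\sum_{a\text{ free}}t_at_{-a}.
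\end{equation}
Here sums over $a\in X$ ignore multiplicities. The next lemma is a variant of Fisher's inequality, with the usual rank proof.

\begin{lemma}\label{fisher}
If $s(u)\le n-2$, then $R_a\ge2$ for all points $a$. If moreover $M\ge7$, then there are at least $M$ lines.
\end{lemma}

\begin{proof}
There is a pair $\pm e$ of free points different from $\pm a$, and $a$ is joined to $e$ and $-e$ by different lines. If there are fewer than $M$ lines, then (\ref{gram}) vanishes for some $t\ne0$. This forces $\sum t_a=0$, and $t_a\ne0$ only if $a$ is free, $t_a=t_{-a}$ and $R_a=R_{-a}=2$. So there are two such pairs $\pm e$, $\pm f$. The only lines through them are the four lines joining $\pm e$ to $\pm f$. Any other point lies on exactly one line through each of these four points. Hence it lies on both lines $(e,f)$, $(-e,-f)$, or on both lines $(e,-f)$, $(-e,f)$. Two lines share at most one point, so $M\le6$.
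\end{proof}

\begin{theorem}\label{square}
If a $DPL(n,2k)$ code exists, $n\ge3$ and $k\ge4$, then $N\ge k^2$.
\end{theorem}

\begin{proof}
Let $\Lambda(y)$ be the number of lines of the plane at $y$. A word at distance $k+1$ from a codeword is at distance exactly $k-1$ from another one. Hence $\M\Lambda=\sigma_{k+1}$.

Let $n\ge k+1$. Lemma \ref{fisher} applies to every plane and gives $\sigma_{k+1}\ge T_{k-1}$. By (\ref{rec}) this is $(k^2+k-N)\sigma_k\le(k-1)(k+2)\sigma_{k-1}$. If $N<k^2$, then $k\sigma_k\ge N\sigma_{k-1}$ yields
\[
N(k^2+k-N)\le k(k-1)(k+2).
\]
But for $k+1\le N\le k^2-1$ the left side is at least $(k-1)(k+1)^2$, a contradiction.

Let $5\le n\le k$. Then every line has a heavy point. By Lemma \ref{fisher}, in a plane with $s(u)\le2$ every line has exactly one. In the plane at $u=(k-1)e_1$ take a line $X$ with $X_{e_1}=1$, which exists since $R_{e_1}\ge2$. Let $f$ be its heavy point, and let $a$ be a direction of $X-e_1-2f$. Then $X+e_1-a$ is a line of the plane at $u-e_1+a$ with two heavy points, a contradiction.

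Finally let $n\in\{3,4\}$. Always $\Lambda\ge1$. If $s(u)=n-1$ and $\pm e$ are the free points, then $R_eR_{-e}\ge n-1$, so $\Lambda\ge R_e+R_{-e}\ge n$. If $s(u)=n-2$, then $\Lambda\ge4$. If $n=4$ and $s(u)=1$, then $\Lambda\ge7$. We sum $\Lambda-1$ over $u$, using $\sigma_j=4j^2+2$ for $n=3$ and $\sigma_j=\frac83j(j^2+2)$ for $n=4$. This gives, respectively,
\[
16k\ge24(k-2)+18,\qquad 16k^2+16\ge48(k-2)(k-3)+72(k-2)+48.
\]
Both are false for $k\ge4$.
\end{proof}

\begin{lemma}\label{pairs}
Let $i,j\ge2$ and $l=k+1-i-j\ge0$, and let $a'\ne-a$ be directions. The mean number of ordered pairs of distinct $x,x'\in F(z)$ with $x_a\ge i$ and $x'_{-a'}\ge j$ is at most
\[
\frac{l!\,(k-1)!}{(k-i)!\,(k-j)!}\cdot\#\{v:\ |v|=l,\ |v+a+a'|=l+2\}.
\]
\end{lemma}

\begin{proof}
For a word $w$ of weight $L$, let $A_r(w)$ count the words $v\preceq w$ of weight $r$. These are the coefficients of $\prod_e(1+t+\dots+t^{w_e})$, so they are symmetric and unimodal. We have
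\[
(r+1)A_{r+1}(w)=\sum_e\sum_{p=1}^{w_e}A_{r+1-p}(w-pe),\qquad (L-r)A_r(w)=\sum_e\sum_{p=1}^{w_e}A_r(w-pe).
\]
For $2r+1\le L$ the first sum is termwise at most the second. So $A_r(w)/\binom Lr$ is non-increasing for $r\le L/2$.

Put $\omega=ia+ja'$ and $L=2k-i-j$. Translate the codeword $z-x$ to $0$. The pairs are then counted by $\sum_wA_{k-i}(w-\omega)$, where $w=x-x'$ runs over the codewords of weight $2k$ with $\omega\preceq w$. This is at most $\binom L{k-i}\binom Ll^{-1}\sum_wA_l(w-\omega)$. Each word $\omega\oplus v$ of weight $k+1$ lies below exactly one $w$, and the lemma follows.
\end{proof}

\begin{theorem}\label{residue}
If a $DPL(n,2k)$ code exists, $n\ge3$ and $k\ge5$, then $N\equiv0$ or $1\pmod k$.
\end{theorem}

\begin{proof}
Put $\tilde\delta(x)=\#\{a:x_a\ge2\}+\#\{a:x_a\ge3\}$ and
\[
P=\sum_{x\in F(z)}\tilde\delta(x)\le Z,\qquad \Theta=P(P-k)+(k-1)(Z-P).
\]
Then $\M P=T_{k-2}+T_{k-3}=(k-1)\sigma_{k-1}-(k-3)\sigma_{k-3}$ and $\M(Z-P)=(k-3)\sigma_{k-3}$.

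We bound $\M(P(P-1))$. Since $\tilde\delta(\tilde\delta-1)\le\delta(\delta-1)-4(\delta-\tilde\delta)$, single words contribute at most $(k-1)(k-2)\sigma_{k-2}-4(k-3)\sigma_{k-3}$. By Lemma \ref{pairs} and (\ref{TPhi}), pairs of distinct words contribute at most $k-1$ times
\begin{align*}
\frac{\Phi_{k-3}}{k-2}+\frac{2\Phi_{k-4}}{k-3}+\frac{(k-2)\Phi_{k-5}}{(k-3)(k-4)}
={}&(k-1)\sigma_{k-1}+\sigma_{k-2}-\Big(2k-8-\frac1{k-2}\Big)\sigma_{k-3}\\
&-\frac{3k-14}{k-3}\sigma_{k-4}+\frac{(k-2)(k-5)^2}{(k-3)(k-4)}\sigma_{k-5}.
\end{align*}
The last line is negative, because $\sigma_{k-4}\ge k\sigma_{k-5}$ by (\ref{rec}) and Theorem \ref{square}. Altogether,
\begin{equation}\label{theta}
\M\Theta\le(k-1)^2\sigma_{k-2}+\Big(10-2k+\frac{k-1}{k-2}\Big)\sigma_{k-3}\le(k-1)^2\sigma_{k-2}+2\sigma_{k-3}.
\end{equation}

Write $N=km-\alpha$ with $0\le\alpha<k$. By (\ref{cong}), $Z\equiv\alpha\pmod k$. If $\alpha<P<\alpha+k$, then $Z\ge\alpha+k$. So at every hole
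\begin{equation}\label{point}
\Theta-2\alpha P+\alpha(\alpha+k)=(P-\alpha)(P-\alpha-k)+(k-1)(Z-P)\ge0.
\end{equation}
Suppose $1\le\alpha\le k-2$. Taking means and using $\sigma_{k-1}=H+b_{k-2}-b_{k-3}$, we get
\[
0\le(k-1)(k-1-2\alpha)b_{k-2}+2\alpha(2k-3)b_{k-3}-\alpha(k-2-\alpha)H.
\]
As $N\ge k^2$, we have $b_{k-3}\le\frac{k-2}{k^2}b_{k-2}$ and $H\ge(k+\frac1{k-1})b_{k-2}$. Therefore
\[
0\le(k-1)(k-1-2\alpha)+\frac{4\alpha(k-2)}k-\alpha(k-2-\alpha)\Big(k+\frac1{k-1}\Big).
\]
The right side is convex in $\alpha$. Its values at $\alpha=1$ and $\alpha=k-2$ are $\frac{4(k-2)}k-\frac{k(k-3)}{k-1}$ and $\frac{4(k-2)^2}k-(k-1)(k-3)$. Both are negative for $k\ge5$, a contradiction.
\end{proof}

Our last tool estimates what is seen from a random word of a given shape.

\begin{lemma}\label{random}
Let $v=v_0+a_1+\dots+a_\tau$, where $v_0$ is fixed and $a_1,\dots,a_\tau$ are uniformly random directions on distinct coordinates at which $v_0$ vanishes. Let $\omega$ be a fixed word with $|v|+|\omega|=k+1+i$, $i\ge1$. The probability that $v\oplus\omega\preceq w$ for some codeword $w$ of weight $2k$ is at most $\beta^{\min(i,\tau)}$, where $\beta=(k-1)/(N-2s(v)+2)$.
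\end{lemma}

\begin{proof}
Fix all but the last $\min(i,\tau)$ random directions. Together with $v_0$ and $\omega$ they have weight at least $k+1$, so they determine $w$. Each remaining direction has at least $N-2s(v)+2$ possible values, and at most $k-1$ of them occur in the rest of $w$.
\end{proof}

\section{Linear diameter perfect Lee codes}

\noindent We are now able to prove the first main result.

\begin{theorem}\label{linear}
There is no linear $DPL(n,d)$ code with $n\ge3$ and even $d\ge8$.
\end{theorem}

Suppose $C$ is such a code. As in \cite{HA} we use the homomorphism $\phi:\Z^n\to G=\Z^n/C$. It is injective on each $B_j$, $j\le k-1$, and the even words map onto a subgroup $G_0$ of index $2$ and order $b_{k-1}$. Holes are regarded as elements of $G$. Write $N=km-\alpha$ with $0\le\alpha<k$. By Theorems \ref{square} and \ref{residue}, and since $N$ is even, we have $N\ge k^2$ and one of the following:
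\[
\alpha=0;\qquad k=4\text{ and }\alpha=2;\qquad k\text{ odd and }\alpha=k-1.
\]
The three lemmas below exclude these cases and so prove the theorem.

For a hole $g$ put $\epsilon_a(g)=x_a-1$, where $x$ is the word of $F(g)$ containing $a$. Then $\sum_a\epsilon_a(g)=Z(g)$. The sum of all directions is $0$, so adding the words of $F(g)$ gives
\begin{equation}\label{eta}
|F(g)|\,g=\phi(\eta(g)),\qquad\text{where }\eta(g)=\sum_a\epsilon_a(g)a.
\end{equation}
Call $g$ \emph{minimal} if $Z(g)=\alpha$. In this case $|F(g)|=m$ and $\eta(g)\in B_\alpha$. Let $\mu$ be the number of minimal holes, and $K=\{g\in G_0:mg=0\}$. Other holes have $Z\ge\alpha+k$, so $k(H-\mu)\le Nb_{k-2}-\alpha H$. With (\ref{eta}) this yields
\begin{equation}\label{mu}
(1+\alpha/k)\,b_{k-1}-(m+1)b_{k-2}\le\mu\le|K|\,b_\alpha.
\end{equation}
We shall need the values
\begin{gather*}
b_2=\tfrac12N^2+1,\qquad b_3=\tfrac16N(N^2+8),\qquad b_4=\tfrac1{24}N^2(N^2+20)+1,\\
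b_5=\tfrac1{120}N(N^4+40N^2+184),\qquad b_6=\tfrac1{720}N^2(N^4+70N^2+784)+1.
\end{gather*}

\begin{lemma}
The case $\alpha=0$ is impossible.
\end{lemma}

\begin{proof}
Here $m\ge k$. Put $h=|mG_0|=b_{k-1}/|K|$. By (\ref{mu}) and (\ref{rec}),
\[
h\le\frac{km}{m-k+1}\le k^2.
\]
Every divisor of $b_{k-1}$ that is prime to $m$ divides $h$.

Let $k=4$. Then $b_3=\frac{16}3m(2m^2+1)$, so $16\ge h\ge(2m^2+1)/3$ and $m=4$. Thus $n=8$, $b_3=64\cdot11$, and $\mu\ge704-5\cdot129=59$. The minimal holes lie in $K$, hence in the subgroup $S\le G_0$ of order $64$. Consider the images of $e_1,\dots,e_8$ in the quotient $\Z_{11}$ of $G$. At least three of them are zero or agree up to sign with an earlier one. So at least six words of weight $2$ map into $S$. Together with $0$ they give seven elements of $S$ that are not holes, and $59+7>64$.

If $k=5$, every prime divisor of the even number $N$ divides $b_4-1$, so $h=b_4>25$. If $k=6$, then $b_5=\frac25m(162m^4+180m^2+23)$, so $h\ge162m^4/(5\cdot23)>36$.

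Let $k\ge7$. Consider the words $x=(k-3)e_1+a_1+a_2+a_3$ of Lemma \ref{random}. There are more than $(N-6)^3/6$ of them. The number $D=Z(x)-\delta(x)$ counts the pairs $(a,j)$, $2\le j\le k$, such that $x\oplus ja$ lies below a codeword of weight $2k$. Here $\beta=(k-1)/(N-6)\le1/k$ and $N\beta=k-1+6\beta<k$. Hence
\[
\E D\le N\beta\big(1+\beta+(k-3)\beta^2\big)<k+2.
\]
Since $D\equiv4\pmod k$, the proportion of words with $D=4$ is at least $(k+4-\E D)/k>2/k$. For such a word $|F(x)|=m+1$, and (\ref{eta}) becomes
\[
m\phi(x)+\phi(e_1)=\phi(w),\qquad w=\eta'-a_1-a_2-a_3,
\]
where $\eta'$ is a sum of four directions not occurring in $x$. So $|w|\le7$ and $w$ contains $-a_1,-a_2,-a_3$. The left side takes at most $h$ values.

If $k\ge8$, each value determines $w$. So at most $\binom73h$ words have $D=4$, and $(N-6)^3/(3k)<35k^2$. This is false for $N\ge k^2$.

If $k=7$, then $m$ is even, $N\ge56$ and $h\le28$. Now $\beta\le0.12$ and $\E D<8$, so the proportion exceeds $3/7$. Distinct words $w$ with the same image are at distance $14$, so they share no direction. Each accounts for at most $\binom{s(w)}3\le5s(w)$ words $x$. Thus $(N-6)^3/14<5Nh\le140N$, which is false for $N\ge56$.
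\end{proof}

\begin{lemma}
The case $k=4$, $\alpha=2$ is impossible.
\end{lemma}

\begin{proof}
Here $N=4m-2$ and $m\ge5$. Since $b_3>Nb_2/3$, (\ref{mu}) gives $|K|\ge m-1$. As $n=2m-1$ and $b_3=\frac43n(n^2+2)$, only the primes $2$ and $3$ can divide $|K|$, and $8\nmid|K|$. If $3\nmid b_3$, then $|K|$ divides $4$. So $m=5$, whence $K$ is trivial, a contradiction.

Thus $G$ has a character $\chi$ of order $3$, and its sum over the coset $\phi(B_3)$ of $G_0$ is zero. With $p_j=\sum_a\chi(\phi(a))^j$, six times this sum is $p_1^3+3p_1p_2+2p_3-3(N-2)p_1$. Here $p_3=N$ and $p_1=p_2=t$ is an integer, so
\[
t^3+3t^2+6t=N(3t-2).
\]
It follows that $3t-2$ divides $152$. Hence $t\in\{-50,-12,-2,0,1,2,7,26\}$, and $N$ is $775,36,1,0,10,8,28,260$, respectively. None of these is $4m-2$ with $m\ge5$.
\end{proof}

\begin{lemma}
The case $\alpha=k-1$, $k\ge5$ odd, is impossible.
\end{lemma}

\begin{proof}
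Now $N\ge k^2+1$ and $b_{k-1}$ is odd, so $G=G_0\times\Z_2$. We compose $\phi$ with the projection to $G_0$ and regard holes as elements of $G_0$. This loses nothing when words of equal parity are compared. Let $\nu=b_{k-1}-\mu$ be the number of elements that are not minimal holes. Since $k(H-\mu)\le(k-1)(b_{k-2}-b_{k-3})$,
\begin{equation}\label{nu}
\nu\le(2-1/k)\,b_{k-2}.
\end{equation}
We shall also use that, for $t\ne0$ and $1\le j\le k-2$,
\begin{equation}\label{auto}
\#\{(v,v')\in B_j\times B_j:\ \phi(v-v')=t\}\le2b_{j-1}.
\end{equation}
To see this, choose a direction $a(w)$ in each non-zero word $w$, and let $a=a(v-v')$. Then $v$ contains $a$, or $v'$ contains $-a$. In the first case $v-a\in B_{j-1}$ determines $v'-a\in B_{j+1}$ by injectivity of $\phi$. So it determines $v-v'$, then $a$, and then the pair. The second case is symmetric.

\emph{Step 1: $m$ is prime to $b_{k-1}$.} Suppose $0\ne t\in K$. For at least $b_{k-1}-2\nu$ elements $g$, both $g$ and $g+t$ are minimal. For these $\eta(g)=\eta(g+t)$ by (\ref{eta}), and therefore
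\[
\epsilon_a(g)\le\min(\epsilon_a(g),\epsilon_{-a}(g))+\min(\epsilon_a(g),\epsilon_a(g+t)).
\]
Fix $a$. If $\epsilon_a(g)\ge i$, then $g-(i+1)\phi(a)\in\phi(B_{k-1-i})$. For $1\le i\le k-2$ we have $2(i+1)\phi(a)\ne0$. So by (\ref{auto}) each of the two minima is at least $i$ for at most $2b_{k-2-i}$ elements $g$. For the first minimum and $i=1$, Lemma \ref{pairs} gives the better bound $\frac43b_{k-3}$. For $i=k-1$ the two counts are at most $1$ and $0$. Since $b_{j-1}\le b_j/12$ for $j\le k-3$, summing over $g$ and $a$ gives
\[
(k-1)(b_{k-1}-2\nu)\le N\big(\tfrac{10}3b_{k-3}+\tfrac4{11}b_{k-3}+1\big)<3.8\,(k-2)b_{k-2}.
\]
By (\ref{rec}) and (\ref{nu}) this implies $N<7.8k-13.6+2/k$, contrary to $N\ge k^2+1$. In particular $(k,N)\ne(5,26)$, where $m=6$ and $b_4=3\cdot6535$.

\emph{Step 2: a large class of directions.} Call a word $\eta$ of weight $k-1$ \emph{good} if $g=m^{-1}\phi(\eta)$ is a minimal hole, and \emph{bad} otherwise. There are at most $\nu$ bad words. For a good word $\eta(g)=\eta$, and as there is no cancellation, $\epsilon_a(g)=\eta_a$ for all $a$. Put
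\[
\psi(a)=(m^{-1}-2)\phi(a).
\]
If $v\in B_{k-2}$ and $v+a$ is good, then $m^{-1}\phi(v)+\psi(a)=g-2\phi(a)\in\phi(B_{k-2})$.

Let $\psi(a)\ne\psi(a')$. For at least $b_{k-2}-2b_{k-3}$ words $v\in B_{k-2}$, both $v+a$ and $v+a'$ have weight $k-1$. By (\ref{auto}), both are good for at most $2b_{k-3}$ of them. If $\nu_a$ is the number of bad words containing $a$, we thus have
\[
\nu_a+\nu_{a'}\ge b_{k-2}-4b_{k-3},\qquad \sum_a\nu_a\le(k-1)\nu.
\]
Let $A$ be a largest set of directions on which $\psi$ is constant. There are $\min(n,N-|A|)$ disjoint pairs $a,a'$ with $\psi(a)\ne\psi(a')$. Consequently
\begin{equation}\label{class}
\min(n,N-|A|)\le\frac{(2k-3+1/k)N}{N-4(k-2)}.
\end{equation}
For $(k,N)=(5,36)$ and $(7,50)$ this gives $|A|>n$. But $\phi(A)$ lies in a coset of the subgroup annihilated by $2m-1=15$. That subgroup has order $5$ and $1$, respectively, as $b_4=71065$ and $b_6=22311751$. So these two pairs are excluded. In the remaining cases (\ref{class}) gives
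\begin{equation}\label{cases}
N-|A|\le9\ \ (k=5,\ N\ge46),\qquad N-|A|\le16\ \ (k=7,\ N\ge64),\qquad N-|A|\le2k+5\ \ (k\ge9).
\end{equation}
For the last bound we used $N/(N-4(k-2))\le(k+2)/(k-2)$.

\emph{Step 3: too many bad words.} Fix a word $v$ with $|v|=s(v)=k-3$. At least $|A|-2(k-3)$ directions $a\in A$ lie on coordinates where $v$ vanishes. If $v+2a$ is good, the corresponding $F(g)$ contains a word $3a+v'$, where $v'$ has weight $k-3$ and vanishes on the coordinate of $a$. Then
\[
\phi(v'-a)=m^{-1}\phi(v)+2\psi(a).
\]
The right side does not depend on $a\in A$. So neither does the word $v'-a$, which has weight $k-2$ and contains $-a$. Hence $v+2a$ is good for at most $k-2$ of these $a$, and bad for at least $|A|-3k+8$. Different pairs $(v,a)$ give different words.

The number of words $v$ is at least $\frac{N^{k-3}}{(k-3)!}\big(1-\frac{(k-3)(k-4)}N\big)$. By (\ref{rec}), $b_j\le\frac Nj\big(1+\frac{j(j-1)}{N^2}\big)b_{j-1}$. So $b_{k-2}\le\frac{N^{k-2}}{(k-2)!}\exp\frac{(k-2)^3}{3N^2}<1.02\frac{N^{k-2}}{(k-2)!}$. Now (\ref{nu}) gives
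\[
(k-2)\Big(1-\frac{(k-3)(k-4)}N\Big)\frac{|A|-3k+8}N<1.02\Big(2-\frac1k\Big).
\]
After inserting (\ref{cases}), the left side increases with $N$. At $(k,N)=(5,46)$ it exceeds $1.87$, while the right side is $1.836$. At $(7,64)$ it exceeds $2.2$. For $k\ge9$ and $N=k^2+1$ it equals $\frac{(k-2)(7k-11)}{k^2+1}\big(1-\frac{5k-3}{k^2+1}\big)$, which increases with $k$ and exceeds $2.16$. The right side is always below $2.04$, so each case is contradictory.
\end{proof}

This completes the proof of Theorem \ref{linear}. It remains to list the alphabets.

\begin{theorem}\label{alph}
Let $n\ge3$, let $d\ge4$ be even and $q\ge d$, and let $p$ be the product of the odd primes dividing $n$. A linear $DPL(n,d,q)$ code exists if and only if
\[
d=4\text{ and }4p\mid q,\qquad\text{or}\quad(n,d)=(3,6)\text{ and }38\mid q,\qquad\text{or}\quad(n,d)=(11,6)\text{ and }6\mid q.
\]
For $d=4$ the condition is necessary for non-linear codes too.
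\end{theorem}

\begin{proof}
By Theorem \ref{linear} and the theorem of \cite{ZG} quoted in Section II, only the listed pairs $(n,d)$ occur. The double-spheres have $4n$, $38$ and $486$ words, respectively, and this number divides $q^n$. This proves necessity, apart from $4\mid q$ when $d=4$. In that case $q$ is even, and by Lemma \ref{normal} we may assume that each odd word has exactly one neighbor in the code, linear or not. Each codeword has $0$ or $2$ neighbors among the $(q/2)^n$ words of $\Z_q^n$ congruent to $e_1$ modulo $2$. So $q/2$ is even.

A linear $DPL(n,4,4p)$ code is constructed in \cite{HA}. Minkowski's lattice has index $38$, so it contains $38\Z^3$. The words of even weight in $\Z^{11}$ that reduce modulo $3$ to the ternary Golay code form a lattice of index $486$ and minimum distance $6$, which contains $6\Z^{11}$. Periodic extension gives all multiples of these alphabet sizes.
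\end{proof}

\section{Non-linear diameter perfect Lee codes}

\noindent Without a homomorphism, relation (\ref{eta}) is lost. We use the geometry of the planes instead. The averages of Section III force the holes with large $Z$ to have a special form, and a plane turns out to have too few lines to accommodate them.

\begin{theorem}\label{finite}
There are at most finitely many pairs $(n,d)$, with $n\ge3$ and even $d\ge12$, for which a $DPL(n,d)$ code exists. In particular, for all sufficiently large even $d$ there is no $DPL(n,d)$ code with $n\ge3$.
\end{theorem}

\begin{proof}
Suppose there is an infinite sequence of such pairs. By Theorem \ref{square}, $N\to\infty$ and $\lambda=k^2/N\le1$. By Theorem \ref{residue} we may assume that $N\equiv0\pmod k$ throughout or $N\equiv1\pmod k$ throughout. We may also assume that $k\ge6$ is constant or $k\to\infty$. Asymptotic notation refers to this sequence.

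\emph{Step 1: statistics of a plane.} In the plane at $y=c+u$ put
\[
W=\sum_X\delta(X)-M,\qquad Q=\sum_X\delta(X)(\delta(X)-1),\qquad D_a=Z(y+a)-\delta(u+a).
\]
We have $F(y+a)=\{u+a\}\cup\{a-X:a\in X\}$, and each point is heavy on exactly one line. Therefore $0\le W\le Q$ and
\begin{equation}\label{deg}
D_a=\sum_{X\ni a}\delta(X)-1,\qquad kR_a=N-s(u+a)+D_a,\qquad\sum_aD_a=(k-1)M+kW-Q.
\end{equation}
Let $D^*$ be the sum of $D_a$ over the non-free points.

Let $u$ be random as in Lemma \ref{random}, where either $\tau\ge4$, or $\tau\ge2$ and $k\le8$. In each use of that lemma below we may take $\beta=(k-1)/(N-2k+2)\le2k/N\le1/3$. The number $W$ counts the words $ja$, $j\ge3$, lying below a line. The number $Q$ counts the same words $2(j-2)$ times each, and also the ordered pairs $(ja,j'a')$ with $a\ne a'$ and $j,j'\ge2$ whose sum lies below a line. With sums over $1\le i\le k-1$, the lemma gives
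\begin{equation}\label{means}
\begin{gathered}
\E W\le N\sum_i\beta^{\min(i,\tau)}=O(k),\qquad \E D^*\le kN\sum_i\beta^{\min(i,\tau-1)}=O(k^2),\\
\E Q\le\sum_i\big(2iN+(i-1)N^2\big)\beta^{\min(i,\tau)}=O(k^2).
\end{gathered}
\end{equation}
For $D^*$ the lemma is applied to $v=u+a$ after fixing the direction $a$ of $u$.

\emph{Step 2: $\lambda\to0$.} This is clear for constant $k$, so let $k\to\infty$. Take $v_0=\lfloor k/2\rfloor e_1$, and choose a plane with $W=O(k)$ and $Q=O(k^2)$. By (\ref{deg}) the average of $D_a$ is $k+O(1)$, and $\sum R_a=O(N^2/k)$. Also all free points have $D_a\equiv D_0\pmod k$, where $D_0=k/2+O(1)$. So the set $L$ of free points with $D_a=D_0$ has at least $(\frac12-o(1))N$ elements. Put $t_a=1/M-1_L(a)/|L|$, so that $\sum t_a=0$. By (\ref{gram}) and the Cauchy--Schwarz inequality,
\[
\frac k2+O(1)=\sum_at_aD_a=\sum_X\delta(X)\sum_{a\in X}t_a\le(M+W+Q)^{1/2}\Big(\sum_aR_at_a^2\Big)^{1/2}=O\big(\sqrt{N/k}\big).
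\]
Hence $\lambda=O(1/k)$. By (\ref{rec}) and (\ref{shell}), all but a proportion $\lambda$ of the words of any weight $j\le k$ have $\delta=0$.

\emph{Step 3: a random hole.} Let $\mathcal X$ be the set of words whose multiplicities are $2,2,1^{k-4}$ if $k\ge7$, and $3,1,1,1$ if $k=6$. Then $|\mathcal X|\sim\binom{k-2}2\sigma_{k-2}$ and $|\mathcal X|\sim4\sigma_4$, respectively. Put $Y(z)=|F(z)\cap\mathcal X|$, and note that $2Y\le P$.

Choose a random codeword $c$, a random word $u$ with multiplicities $2,2,1^{k-5}$ (respectively $3,1,1$), and a random free point $a$ of the plane at $c+u$. Then $u+a$ is uniform in $\mathcal X$. So for any bounded function $f$ of the hole $z=c+u+a$,
\begin{equation}\label{transfer}
\E f=\M(Yf)/|\mathcal X|.
\end{equation}
Within a plane we regard $Z$, $P$ and $Y$ as functions of $a$. Lemma \ref{random} gives $\E(Z-P)\le Nk\beta^3=O(\lambda^2)$. Call the plane \emph{typical} if
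\[
Q+D^*+\sum_{a\text{ free}}(Z-P)\le\sqrt\lambda\,N.
\]
By (\ref{means}) this has probability $1-o(1)$. At a free point $Z=D_a+2$. So (\ref{deg}) shows that in a typical plane
\begin{equation}\label{excess}
\sum_{a\text{ free}}(P-k)\ge(1-o(1))N,\qquad\sum_{a\text{ free}}(Z-k+1)\ge(2-o(1))N.
\end{equation}

\emph{Step 4: $N\equiv0\pmod k$.} Put $\xi=\max(P-k,0)$. By (\ref{point}) we have $\Theta\ge0$, and hence $\Theta\ge P\xi$. So (\ref{theta}) and (\ref{transfer}) give
\begin{equation}\label{share}
\E(\xi P/Y)\le\gamma_k+o(1),\qquad\text{where }\gamma_6=\tfrac{25}4\text{ and }\gamma_k=\tfrac{2(k-1)^2}{(k-2)(k-3)}\text{ for }k\ge7.
\end{equation}

Let $k$ be constant. With probability $1-o(1)$ the plane is typical and $Q\le N^{1/4}$. A free point with $\xi>0$ and $P/Y<k+1$ has $Y\ge2$, so it lies on a line with $\delta(X)\ge2$. There are at most $(k+1)Q$ such points, and each has $\xi<(k+1)Y\le(k+1)(Q+1)$. They contribute $o(N)$ to $\sum\xi$. By (\ref{excess}), $\E(\xi P/Y)\ge k+1-o(1)$. This contradicts (\ref{share}).

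Let $k\to\infty$. Then $\gamma_k\to2$, while $P/Y\ge2$ and $\E\xi\ge1-o(1)$. So the holes with $P>2.04Y$ contribute $o(1)$ to $\E\xi$. If $\xi>0$, then $Z\ge2k$. So the holes with $P\le1.95k$ have $\xi\le19(Z-P)$, and they also contribute $o(1)$. Let $J$ be the set of the remaining free points of the plane. For large $k$ they satisfy $Y-1\ge0.95k$ and $\xi\le3(Y-1)$. By (\ref{excess}), with probability $1-o(1)$ we have $\sum_{a\in J}(Y-1)\ge N/4$.

Let $U$ be the number of lines with at least two heavy points. Lemma \ref{random} gives $\E U\le\frac12N^2\beta^2=(\frac12+o(1))k^2$. So some plane has both $U\le\frac34k^2$ and $\sum_J(Y-1)\ge N/4$. Let $I$ be the number of incidences between $J$ and these $U$ lines. A point of $J$ lies on at least $Y-1$ of them, so $I\ge N/4$ and $I\ge0.95k|J|$. Two points share at most one line. As in the Johnson bound,
\[
I^2\le U(I+|J|^2)\le UI+0.84\,I^2.
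\]
Thus $N/4\le I\le7U=O(k^2)$, contrary to Step 2.

\emph{Step 5: $N\equiv1\pmod k$.} Now put $\xi=Z-k+1$. By (\ref{cong}) it is non-negative at every hole, and
\[
\M\xi=(k-1)(b_{k-2}-b_{k-3})\le(k-1)^2\sigma_{k-1}/N.
\]
Let $Z_1$ count the words of $F(z)$ with $\delta=1$. They have no common directions, so $\Delta=N-(k-1)Z_1\ge0$.

Apply (\ref{deg}) and (\ref{means}) to the planes in which $u$ has multiplicities $2,1^{k-3}$. There $Z=D_a+1$ at a free point, so the average of $\xi$ over these planes and their free points is at least $1-O(\lambda)$. The number of words of weight $k$ with $\delta=1$ is at least $(1-\lambda)(k-1)\sigma_{k-1}$. Hence $\M(\xi Z_1)\ge(1-O(\lambda))(k-1)\sigma_{k-1}$. The main terms in $\M(\xi\Delta)$ therefore cancel, and
\[
\M(\xi\Delta)=O(k^2\lambda\sigma_{k-1}).
\]

We return to the random hole of Step 3. By (\ref{rec}), $|\mathcal X|$ has order $k\lambda\sigma_{k-1}$, so $\E(\xi\Delta/Y)=O(k)$. Put $\varepsilon=\lambda^{1/4}$. A hole with $Z\le\varepsilon N/k$ has $\Delta/Y\ge(1-\varepsilon)k/\varepsilon$, so such holes contribute $O(\varepsilon)$ to $\E\xi$. By (\ref{excess}), in some typical plane the free points with $Z>\varepsilon N/k$ have $\sum\xi\ge(2-o(1))N$. Each of them has $D_a\ge\xi\ge\varepsilon N/(2k)$. So there is a set $J$ of $O(k/\varepsilon)$ points with $\sum_JD_a\ge\frac32N$.

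Two points share at most one line, so $\sum(|X\cap J|-1)^2\le|J|^2$, the sum being over the lines that meet $J$. By (\ref{deg}) and the Cauchy--Schwarz inequality,
\[
\tfrac32N\le\sum_X\delta(X)\,|X\cap J|\le M+W+(M+W+Q)^{1/2}|J|\le N+O(\lambda^{1/4}N).
\]
This contradiction finishes the proof.
\end{proof}

We expect that for $n\ge3$ and even $d\ge6$ the pairs $(3,6)$ and $(11,6)$ are the only ones that occur, also without linearity. We have not been able to prove this.

\end{document}
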